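\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=3.8cm,right=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\lt}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Avoiding a finite set in every dimension]{The number of colours needed to avoid a finite set in every dimension}
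\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{pattern, colouring, Euclidean Ramsey theory, arithmetic progression, annuli}
\subjclass[2020]{05D10, 52C10, 11B25}

\begin{abstract}
We prove that if a finite set with algebraic distances can be avoided by an $r$-colouring of $\R^n$ for every $n$, then it can be avoided by an $r$-colouring that depends only on the distance from the origin. It follows that, for large $n$, every $3$-colouring of $\R^n$ contains a monochromatic copy of $\{0,1,2\}$ and every $2$-colouring contains a monochromatic copy of $\{0,1,2,3\}$. Thus the colourings found for these two sets by Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus in 1973 are optimal. We also show that $\{0,1,2\}$, which is not Ramsey, is canonically Ramsey.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{pattern} is a finite subset $P$ of a Euclidean space, and a \emph{copy} of $P$ is a set congruent to it. We ask how many colours it takes to colour $\R^n$, however large $n$ may be, so that no copy of $P$ is monochromatic. Colourings are arbitrary and need not be measurable. We write $\|x\|$ for the Euclidean norm, $\A$ for the field of real algebraic numbers, and $\ell_m:=\{0,1,\ldots,m-1\}$. A pattern is \emph{spherical} if it lies on a sphere. It is \emph{algebraic} if its distances belong to $\A$, in which case we choose its coordinates in $\A$. Let
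\[
\col(P):=\inf\big\{r:\ \text{each $\R^n$ has an $r$-colouring with no monochromatic copy of $P$}\big\}.
\]
The pattern is called \emph{Ramsey} if $\col(P)=\infty$.

The subject goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS}, who showed that rectangular boxes are Ramsey and that Ramsey sets are spherical. Frankl and R\"odl \cite{FR} proved that simplices are Ramsey, and K\v{r}\'i\v{z} \cite{Kr} did the same for sets with a transitive soluble group of symmetries. A complete classification of Ramsey sets was recently given by OpenAI \cite{OAI}. These results decide when $\col(P)$ is finite, but do not give its value. For arithmetic progressions the known upper bounds come from the following colourings by annuli.

\begin{example}\label{ex:erdos}{\rm\cite{EGMRSS}}.
In every dimension, the colourings
\[
\lfloor \|x\|^2\rfloor \bmod 4,\qquad \lfloor 2\|x\|^2\rfloor \bmod 3,\qquad \lfloor \|x\|^2/6\rfloor \bmod 2
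\]
have no monochromatic copy of $\ell_3$, $\ell_4$ and $\ell_6$ respectively. Hence $\col(\ell_3)\leq4$, $\col(\ell_5)\leq\col(\ell_4)\leq 3$, and $\col(\ell_m)=2$ for $m\geq6$.
\end{example}

Two colours cannot avoid $\ell_3$ in $\R^3$ \cite{EGMRSS}, or even in the plane, as Currier, Moore and Yip \cite{CMY1} showed. To our knowledge it has remained open since 1973 whether three colours can avoid $\ell_3$ in every dimension, and whether two can avoid $\ell_4$ or $\ell_5$; see \cite{GT,CMY2} for background.

Unions of annuli are also the standard counterexamples in density problems, beginning with Bourgain \cite{B86}. Falconer, Kova\v{c} and Yavicoli \cite{FKY} used them to build sets of density $1-O(m^{-1/5}\log m)$ that contain no copy of certain arbitrarily large dilates of $\ell_m$; see \cite{KS} for a sharper bound. Their construction uses the following reduction. By the parallelogram law, the squared norms along a copy of $\ell_m$ form a sequence $k^2+ak+b$ in which only $a$ and $b$ depend on the position of the copy. What remains is a question about quadratic sequences on the line, to be answered uniformly in $a$ and $b$. The red--blue colourings of Conlon and Wu \cite{CW}, F\"uhrer and T\'oth \cite{FT}, and Currier, Moore and Yip \cite{CMY2} rest on the same observation.

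This reduction makes sense for any pattern $P\subseteq\R^d$. By a \emph{profile} of $P$ we mean a family of numbers
\begin{equation}\label{profile}
y_p=\|p\|^2+a\cdot p+b\qquad(p\in P),
\end{equation}
where $a\in\R^d$ and $b\in\R$. The $y_p$ need not be distinct. A set or a profile \emph{has colour $i$} if all its members do.

\begin{proposition}\label{easy}
Let $P_1,\ldots,P_r$ be patterns and let $\gamma\colon\R\to\{1,\ldots,r\}$ be a colouring in which, for each $i$, no profile of $P_i$ has colour $i$. Then, in every dimension and for each $i$, the radial colouring $x\mapsto\gamma(\|x\|^2)$ contains no copy of $P_i$ of colour $i$.
\end{proposition}

Indeed, a copy is the image of the pattern under a map $p\mapsto Lp+z$ with $L^\top L=I$, and the numbers $\|Lp+z\|^2=\|p\|^2+2(L^\top z)\cdot p+\|z\|^2$ form a profile.

Our main result is the converse. In high dimensions the passage to squared norms, which appears to concern only a very special kind of colouring, loses nothing at all.

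\begin{theorem}\label{mainth}
Let $P_1,\ldots,P_r$ be algebraic patterns. Suppose that every $\R^n$ has an $r$-colouring in which, for each $i$, no copy of $P_i$ has colour $i$. Then there is a colouring $\gamma\colon\R\to\{1,\ldots,r\}$ in which, for each $i$, no profile of $P_i$ has colour $i$.
\end{theorem}

To prove Theorem \ref{mainth} we show that every $r$-colouring of a space of high enough dimension is radial on some copy of any given finite algebraic set. The point is to position a finite family of concentric spheres so that all of them behave well at once (compare \cite{FKY}). We treat the spheres one at a time, in the manner of the partite construction of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. The step for a single sphere uses the method of \cite{OAI}.

Theorem \ref{mainth} turns the problem of computing $\col(P)$ into one of arithmetic, and this settles two of the three cases left by Example \ref{ex:erdos}.

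\begin{theorem}\label{lines}
For all sufficiently large $n$, every $3$-colouring of $\R^n$ contains a monochromatic copy of $\ell_3$, and every $2$-colouring of $\R^n$ contains a monochromatic copy of $\ell_4$. Thus $\col(\ell_3)=4$ and $\col(\ell_4)=3$.
\end{theorem}

Combined with a theorem of Schoen and Tacza{\l}a \cite{ST}, it also gives exact values that are arbitrarily large. The case $k=2$ below is that of a parallelogram which is not a rectangle.

\begin{corollary}\label{cor}
Let $k\geq2$ and let $P=\{p_1,\ldots,p_k,q_1,\ldots,q_k\}$ be a non-spherical algebraic pattern whose only affine dependence, up to multiples, is $\sum p_i=\sum q_i$. Then $\col(P)=2k$.
\end{corollary}

It is natural to drop the bound on the number of colours. A set is \emph{rainbow} if its points have different colours, and $P$ is \emph{canonically Ramsey} if, for some $n$, every colouring of $\R^n$ contains a monochromatic or a rainbow copy of $P$. Sagdeev \cite{Sa} proved that Ramsey sets are canonically Ramsey, and Randall Shaw \cite[Question 1]{RS} asked about the converse implication. Cheng and Xu \cite{CX} had observed that every radial colouring contains a monochromatic or a rainbow copy of $\ell_3$. We extend this to all colourings, which answers Randall Shaw's question in the negative.

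\begin{theorem}\label{canonical}
The pattern $\ell_3$ is canonically Ramsey.
\end{theorem}

Our proofs give no explicit bound on the dimension, and we have not been able to decide the last case of the problem on progressions.

\begin{question}
Is $\col(\ell_5)$ equal to $2$ or to $3$? By Proposition \ref{easy} and Theorem \ref{mainth}, it equals $3$ precisely if every $2$-colouring of $\R$ contains a monochromatic set of the form $\{k^2+ak+b: k=0,1,2,3,4\}$.
\end{question}

Sections \ref{sec:radial} and \ref{sec:sphere} contain the proof of Theorem \ref{mainth}, and the applications are deduced in Section \ref{sec:lines}.

\section{Proof of Theorem \ref{mainth}: reduction to radial colourings}\label{sec:radial}

An \emph{embedding} of $\R^d$ in $\R^n$ is a map $\Psi(x)=Lx+z$ with $L^\top L=I$. We call it \emph{centred, of height $h$}, if $L$ and $z$ have entries in $\A$, $L^\top z=0$ and $\|z\|^2=h$. In that case
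\begin{equation}\label{height}
\|\Psi(x)\|^2=\|x\|^2+h\qquad(x\in\R^d).
\end{equation}
Centred embeddings of the same height therefore send each sphere about the origin into one common sphere. This is what allows the following statement to be iterated.

\begin{proposition}\label{onesphere}
Let $X\subseteq\A^d$ be a finite set whose points have equal norms, and let $r\in\N$. Then there exist $n$ and a finite family $\mathcal F$ of centred embeddings of $\R^d$ in $\R^n$, all of the same height, such that every $r$-colouring of $\R^n$ is constant on $\Psi(X)$ for some $\Psi\in\mathcal F$.
\end{proposition}

We claim no novelty for this proposition. The Ramsey property of $X$ is an instance of the classification in \cite{OAI}, and the common height can be obtained from \cite{Sa} by the argument of Lemma \ref{squares} below. We give a full proof in the next section, so that Theorems \ref{mainth} and \ref{lines} do not depend on these preprints.

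With Theorem \ref{canonical} in mind we work in slightly greater generality.

\begin{definition}
A class $\mathcal C$ of colourings of Euclidean spaces is \emph{admissible} if
\begin{enumerate}
\item[(a)] $\chi\circ\Phi\in\mathcal C$ whenever $\chi\in\mathcal C$ and $\Phi$ is an embedding, and
\item[(b)] for every $d$ and $X$, the conclusion of Proposition \ref{onesphere} holds with `every $r$-colouring' replaced by `every colouring in $\mathcal C$'.
\end{enumerate}
\end{definition}

By Proposition \ref{onesphere}, the $r$-colourings form an admissible class. We now pass from one sphere to finitely many.

\begin{lemma}\label{manyspheres}
Let $\mathcal C$ be admissible and let $W\subseteq\A^d$ be finite. Then there is an $n$ such that, for every colouring $\chi\in\mathcal C$ of $\R^n$, there is an embedding $\Phi\colon\R^d\to\R^n$ for which the colour $\chi(\Phi(w))$ of $w\in W$ depends only on $\|w\|$.
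\end{lemma}

\begin{proof}
Write $W_s:=\{w\in W:\|w\|^2=s\}$. We show that, for any finite $S\subseteq\R$, there is an $n$ for which $\chi\circ\Phi$ can be made constant on each $W_s$ with $s\in S$. The proof is by induction on $\card S$, for all $d$ and $W$ at once. There is nothing to prove if $S$ is empty.

Fix $s\in S$. Apply (b) to $X=W_s$ to obtain a family $\mathcal F$ of centred embeddings $\R^d\to\R^{d'}$ of a common height $h$. Put
\[
W':=\bigcup_{\Psi\in\mathcal F}\Psi(W)\subseteq\A^{d'},\qquad S':=\{t+h:t\in S,\ t\neq s\},
\]
and let $n$ be given by the inductive hypothesis for $W'$ and $S'$.

Given a colouring $\chi\in\mathcal C$ of $\R^n$, choose $\Phi'\colon\R^{d'}\to\R^n$ such that $\chi\circ\Phi'$ is constant on each $W'_{t'}$ with $t'\in S'$. Since $\chi\circ\Phi'\in\mathcal C$, it is also constant on $\Psi(W_s)$ for some $\Psi\in\mathcal F$. For every other $t\in S$ we have $\Psi(W_t)\subseteq W'_{t+h}$ by \eqref{height}. Hence $\Phi:=\Phi'\circ\Psi$ is as required.
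\end{proof}

A profile \eqref{profile} of an algebraic pattern will be called \emph{algebraic} if $a\in\A^d$ and $b\in\A$. The next lemma says that, on any finite collection of such profiles, an arbitrary colouring imitates a colouring of the line.

\begin{lemma}\label{transfer}
Let $\mathcal C$ be admissible and let $\Pi$ be a finite family of algebraic profiles, possibly of different patterns. Then there is an $n$ with the following property. For every colouring $\chi\in\mathcal C$ of $\R^n$ there is a colouring $\gamma$ of $\R$, using only colours of $\chi$, such that each $(y_p)_{p\in P}\in\Pi$ has a corresponding copy $(x_p)_{p\in P}$ of $P$ in $\R^n$ with $\chi(x_p)=\gamma(y_p)$ for all $p$.
\end{lemma}

\begin{proof}
We may assume that all the patterns lie in the same $\A^d$. Choose an integer $K$ with $K+b\geq\frac14\|a\|^2$ for the parameters $a,b$ of every profile in $\Pi$. For each of these profiles the points
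\[
w_p:=\Big(p+\tfrac12a,\ \sqrt{K+b-\tfrac14\|a\|^2}\,\Big)\in\A^{d+1}\qquad(p\in P)
\]
form a copy of $P$ with $\|w_p\|^2=y_p+K$. Apply Lemma \ref{manyspheres} to the union $W$ of these copies. Then $\gamma(\|w\|^2-K):=\chi(\Phi(w))$ is well defined for $w\in W$. Extend $\gamma$ arbitrarily and take $x_p=\Phi(w_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth} assuming Proposition \ref{onesphere}]
Suppose that every $r$-colouring of $\R$ contains, for some $i$, a profile of $P_i$ of colour $i$. Let $\pi\colon\R\to\A$ be an $\A$-linear map with $\pi(1)=1$. As the $P_i$ have coordinates in $\A$, this map sends their profiles to algebraic profiles. Applying our supposition to $\gamma\circ\pi$, we see that every $r$-colouring $\gamma$ of $\R$ contains, for some $i$, an algebraic profile of $P_i$ of colour $i$.

By compactness of $\{1,\ldots,r\}^{\R}$, this profile can always be taken from a fixed finite family $\Pi$. Lemma \ref{transfer} now gives an $n$ such that every $r$-colouring of $\R^n$ contains, for some $i$, a copy of $P_i$ of colour $i$. This contradicts the hypothesis.
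\end{proof}

\section{Proof of Proposition \ref{onesphere}}\label{sec:sphere}

Fix $X$, with $\|x\|^2=s$ for all $x\in X$. We may assume that $k:=\card X\geq2$. The Hales--Jewett theorem readily gives a monochromatic dilate of $X$, and the work lies in correcting the unknown dilation factor. The plan is to pass to a group, and there to exchange words that have the same values on $X$ but different scales. This plan should be credited to \cite{OAI}.

Let $\A^{(\infty)}$ be the set of finitely supported sequences in $\A$, and fix an $r$-colouring $\chi$ of it. Let $\mathcal W$ be the monoid of finite words over the alphabet $\A$. Padding a word with zeros gives a point of $\A^{(\infty)}$, so $\chi$ also colours $\mathcal W$. Our first step is a standard use of ultrafilters.

\begin{lemma}\label{group}
There exist a group $G$, generated by elements $\lt a$ $(a\in\A)$ with $\lt0=1$, and an $r$-colouring $\tilde\chi$ of $G$ with the following property. Given $g_0,\ldots,g_m\in G$ and finitely many tuples $(a_1,\ldots,a_m)\in\A^m$, there are words $t_0,\ldots,t_m\in\mathcal W$ such that, for each of these tuples,
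\[
\chi(t_0a_1t_1\cdots a_mt_m)=\tilde\chi\big(g_0\lt{a_1}g_1\cdots\lt{a_m}g_m\big).
\]
\end{lemma}

\begin{proof}
We use the following facts from \cite{HS}. The Stone--\v{C}ech compactification $\beta\mathcal W$ is a semigroup containing $\mathcal W$ as a dense subsemigroup. The map $q\mapsto tqv$ is continuous whenever $t\in\mathcal W$ and $v\in\beta\mathcal W$. There is an idempotent $p$ for which $p(\beta\mathcal W)p$ is a group with identity $p$.

Let $o$ be the inverse of $p0p$ in this group, where $0$ is the one-letter word. Put $\lt a:=(pap)o$, and let $G$ be the subgroup generated by these elements. Let $\tilde\chi$ be the continuous extension of $\chi$ to $\beta\mathcal W$. We have
\[
g_0\lt{a_1}g_1\cdots\lt{a_m}g_m=q_0a_1q_1\cdots a_mq_m,
\]
where $q_0=g_0$ and $q_i=og_i$ for $i\geq1$. By continuity and density, $q_0$ can be replaced by a word $t_0$ without changing any of the finitely many colours. We then replace $q_1,\ldots,q_m$ in turn in the same way.
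\end{proof}

For an affine function $\phi(x)=c+u\cdot x$ with coefficients in $\A$, define
\[
\wt(\phi):=(cu\mid uu^\top),\qquad\cost(\phi):=\|u\|^2.
\]
Thus the \emph{weight} $\wt(\phi)$ is a $d\times(d+1)$ matrix. We write $J:=(0\mid I)$.

\begin{definition}
A \emph{template} is a formal product $T=g_0\phi_1g_1\cdots\phi_mg_m$, where $m\geq0$, the $g_i$ belong to $G$ and the $\phi_i$ are affine functions over $\A$. Its weight and cost are the sums of those of the $\phi_i$, and its \emph{value} at $x\in X$ is
\[
T(x):=g_0\lt{\phi_1(x)}g_1\cdots\lt{\phi_m(x)}g_m\in G.
\]
\end{definition}

When templates are concatenated, their values multiply and their weights and costs add. If $\wt(T)=J$, then Lemma \ref{group} gives a map
\[
\Psi(x)=t_0\phi_1(x)t_1\cdots\phi_m(x)t_m
\]
which is a centred embedding and satisfies $\chi(\Psi(x))=\tilde\chi(T(x))$ for $x\in X$. So our goal is a template of weight $J$ whose values on $X$ all have the same colour.

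We begin by showing that values at two points can be prescribed almost for free.

\begin{lemma}\label{twopoints}
Let $x,y\in X$ be distinct and let $g,g'\in G$. Then there are templates $Z$ of arbitrarily small cost with $Z(x)=g$ and $Z(y)=g'$.
\end{lemma}

\begin{proof}
The set $H$ of pairs $(g,g')$ with this property is closed under multiplication and contains the diagonal. Given $a\in\A$ and $N\in\N$, put $a_j:=(1-j/N)a$. Let $\phi_j$ be the affine function with gradient parallel to $x-y$ such that $\phi_j(x)=a_{j-1}$ and $\phi_j(y)=a_j$. The template
\[
\phi_1\lt{a_1}^{-1}\phi_2\lt{a_2}^{-1}\cdots\phi_N\lt{a_N}^{-1}
\]
has value $\lt a$ at $x$, value $1$ at $y$, and cost $a^2/(N\|x-y\|^2)$. Hence $(\lt a,1)\in H$, and by symmetry $(1,\lt a)\in H$. Multiplying by $(\lt a^{-1},\lt a^{-1})$ shows that $H$ also contains the inverses of these pairs. Therefore $H=G\times G$.
\end{proof}

Write $[g,g']:=gg'g^{-1}g'^{-1}$, and let $G=G_1\supseteq G_2\supseteq\cdots$ be the lower central series. Recall that $G_j$ is generated by the commutators $[\ldots[[g_1,g_2],g_3],\ldots,g_j]$, which we call \emph{$j$-fold}. The next lemma uses Mal'cev's words for nilpotent semigroups (see \cite{NT}) to correct errors in $G_k$ at all points of $X$ independently.

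\begin{lemma}\label{commutators}
Let $\kappa\colon X\to G_k$. Then there are templates $V,V'$ of equal weight and arbitrarily small cost such that $V'(x)=\kappa(x)V(x)$ for all $x\in X$.
\end{lemma}

\begin{proof}
Fix $x\in X$ and list the other points as $y_1,\ldots,y_{k-1}$. We claim that, for $1\leq j\leq k$ and every $j$-fold commutator $g$, there are templates $V,V'$ of equal weight and arbitrarily small cost which agree at $y_1,\ldots,y_{j-1}$ and satisfy $V'(x)=gV(x)$.

For $j=1$ take the constant templates $V=1$ and $V'=g$. Suppose that $V,V'$ work for $j<k$ and $g$, and let $g'\in G$. By Lemma \ref{twopoints} there is a $Z$ of arbitrarily small cost with
\[
Z(y_j)=V(y_j)^{-1},\qquad Z(x)=V(x)^{-1}g'.
\]
The templates $VZV'$ and $V'ZV$ have the same weight and agree at $y_1,\ldots,y_{j-1}$. At $y_j$ both take the value $V'(y_j)$. At $x$ their values are $g'gV(x)$ and $gg'V(x)$ respectively. So they work for $j+1$ and $[g,g']$, and the claim follows.

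Let $\Sigma\subseteq G^X$ consist of the functions that equal a $k$-fold commutator or its inverse at one point, and equal $1$ elsewhere. The lemma holds for $\kappa\in\Sigma$, by the claim with $j=k$ and by interchanging $V$ and $V'$. The set $\Sigma$ is invariant under conjugation in $G^X$, and every function $X\to G_k$ is a product of elements of $\Sigma$.

It remains to pass from $\kappa$ to $\kappa\sigma$, where $\sigma\in\Sigma$. Choose $V,V'$ for $\kappa$. Regarding $V$ as an element of $G^X$, choose $U,U'$ for $V^{-1}\sigma V\in\Sigma$. Then $V'U'=\kappa\sigma VU$ on $X$, as required.
\end{proof}

Modulo $G_k$, the order of the factors in a product can be made irrelevant by symmetrising.

\begin{lemma}\label{symmetric}
For $m\in\N$ and $j\geq2$ there is a word $U_j$ in $m$ variables, without inverses and containing each variable the same positive number of times, such that $U_j(g_1,\ldots,g_m)$ is unchanged modulo $G_j$ when $g_1,\ldots,g_m\in G$ are permuted.
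\end{lemma}

\begin{proof}
Take $U_2(g_1,\ldots,g_m)=g_1\cdots g_m$. Let $U_{j+1}$ be the product, in a fixed order, of the $m!$ words obtained from $U_j$ by permuting the variables. The values of these factors are congruent modulo $G_j$. Since $G_j/G_{j+1}$ is central in $G/G_{j+1}$, they commute modulo $G_{j+1}$. A permutation of the variables only permutes the factors.
\end{proof}

The following lemma is where we use that $X$ is spherical and algebraic.

\begin{lemma}\label{lists}
For every $\e>0$ there are affine functions $\phi_1,\ldots,\phi_m$ and $\phi'_1,\ldots,\phi'_m$ over $\A$ such that, for each $x\in X$, the numbers $\phi_i'(x)$ are a rearrangement of the numbers $\phi_i(x)$, and
\[
\sum_i\wt(\phi'_i)-\sum_i\wt(\phi_i)=J,\qquad\sum_i\cost(\phi_i)<\e.
\]
\end{lemma}

\begin{proof}
Let $F$ be the number field generated by the coordinates of the points of $X$. Identify $\phi(x)=c+u\cdot x$ with $(c,u)\in F^{d+1}$, and let $e_0,\ldots,e_d$ be the standard basis. Let $\Lambda\cong\Z^D$ be the additive group generated by a $\Q$-basis of $F^{d+1}$. Let $R=\Q[\Lambda]$ be the ring of finitely supported functions $\Lambda\to\Q$ under convolution.

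For $x\in X$ let $\mathcal I_x$ be the ideal of those $\nu\in R$ whose sum over every set $\{\phi:\phi(x)=a\}$ vanishes. It is generated by the elements $\delta_\phi-\delta_0$ with $\phi(x)=0$. Put $\mathcal I:=\bigcap_{x\in X}\mathcal I_x$. We first find $\nu_0\in\mathcal I$ with
\begin{equation}\label{moments}
\sum_\phi\nu_0(\phi)=0,\qquad\sum_\phi\nu_0(\phi)\phi=0,\qquad\sum_\phi\nu_0(\phi)\wt(\phi)=2J.
\end{equation}

The map $\delta_\phi\mapsto\exp\phi$ identifies the completion $\hat R$ of $R$ at its augmentation ideal with the power series ring $\prod_{j\geq0}\Sym^j_\Q(F^{d+1})$. Since $\exp\phi-1$ is $\phi$ times a unit, $\mathcal I_x\hat R$ is generated by the $\phi\in F^{d+1}$ with $\phi(x)=0$. In particular, it contains the kernel of the map $\Sym^2_\Q(F^{d+1})\to\Sym^2_\Q F$ induced by evaluation at $x$.

Let $(\alpha_i)$ and $(\alpha_i^*)$ be $\Q$-bases of $F$ that are dual for the trace form. The element $\theta=\sum_i\alpha_i\otimes\alpha_i^*$ of $F\otimes_\Q F$ satisfies $(a\otimes1)\theta=(1\otimes a)\theta$ for all $a\in F$, and $\sum_i\alpha_i\alpha_i^*=1$. Define
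\[
\Theta:=\sum_i\Big(\sum_{j=1}^d(\alpha_ie_j)(\alpha_i^*e_j)-(s\alpha_ie_0)(\alpha_i^*e_0)\Big)\in\Sym^2_\Q(F^{d+1}).
\]
Evaluation at $x=(x_1,\ldots,x_d)\in X$ sends $\Theta$ to the image of
\[
\sum_{j=1}^d(x_j\otimes x_j)\theta-(s\otimes1)\theta=\big((\|x\|^2-s)\otimes1\big)\theta=0.
\]
Hence $\Theta\in\mathcal I_x\hat R$ for every $x\in X$. As $R$ is Noetherian, $\hat R$ is flat over $R$, so extension of ideals commutes with finite intersections \cite[Theorems 7.4 and 8.8]{Mat}. Thus $\Theta\in\mathcal I\hat R$, and some $\nu_0\in\mathcal I$ agrees with $\Theta$ up to terms of degree at least $3$.

Comparing degrees $0$, $1$ and $2$ gives the first two identities in \eqref{moments}, together with $\sum\nu_0(\phi)\phi^2=2\Theta$. The $\Q$-linear map from $\Sym^2_\Q(F^{d+1})$ to real matrices that sends $\phi^2$ to $\phi\phi^\top$ takes $\Theta$ to $\operatorname{diag}(-s,1,\ldots,1)$. This gives the third identity.

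We now convolve $\nu_0$ with a function chosen to make the negative part cheap. The Green function of the unit ball of $\R^d$ with pole at $0$, extended by zero, has integral $1/(2d)$. Its distributional Laplacian is the uniform probability measure on the unit sphere minus the point mass at $0$. Mollifying it at a scale $\eta$ gives $A\in C_c^\infty(\R^d)$ with
\[
\int A=\frac1{2d},\qquad\int\|u\|^2(\Delta A)_-(u)\,du\leq\eta^2.
\]
Extend $(c,u)\mapsto u$ to a linear map of $\Lambda\otimes\R$ onto $\R^d$. Complete it to linear coordinates $(u,v)\in\R^d\times\R^{D-d}$ in which $\Lambda$ has covolume $1$. Fix a non-negative $B\in C_c^\infty(\R^{D-d})$ with integral $1$.

For large $K$ choose $\mu\in R$ within $K^{-3}$ of the function $A(u/K)B(v/K^2)$ at every point of $\Lambda$, and vanishing wherever that function does. Put $\nu:=\nu_0*\mu\in\mathcal I$ and $\Omega:=K^{2D-d}$. Then $\nu$ is supported on $O(\Omega)$ points, all with $\|u\|=O(K)$. By Taylor's formula and \eqref{moments},
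\[
\nu(\phi)=K^{-2}(\Delta A)(u/K)\,B(v/K^2)+O(K^{-3})
\]
uniformly in $\phi$. Here the second derivatives involving $v$ are absorbed in the error. Comparing sums with integrals, we obtain, as $K\to\infty$,
\[
\sum_\phi\nu_-(\phi)\cost(\phi)\leq(\eta^2+o(1))\,\Omega.
\]
On the other hand, \eqref{moments} gives $\sum\nu=0$ and
\[
\sum_\phi\nu(\phi)\wt(\phi)=\lambda J,\qquad\text{where }\ \lambda=2\sum_\phi\mu(\phi)=\Big(\frac1d+o(1)\Big)\Omega.
\]
Taking $\eta$ small and then $K$ large, we have $\sum\nu_-\cost<\e\lambda$.

Multiply $\nu$, and with it $\lambda$, by a positive integer so that $\nu$ becomes integer-valued. List each $\phi$ with multiplicity $\nu_-(\phi)$ among the $\phi_i$, and with multiplicity $\nu_+(\phi)$ among the $\phi'_i$. The rearrangement property says precisely that $\nu\in\mathcal I$. Finally, multiply all the functions by $\lambda^{-1/2}\in\A$.
\end{proof}

Together these lemmas let us raise the weight of a cheap template without changing its values.

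\begin{lemma}\label{exchange}
Let $\lambda>0$ be rational and let $\e>0$. Then there are templates $T,T'$ with the same values on $X$ such that $\wt(T')-\wt(T)=\lambda J$ and $\cost(T)<\e$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lists} with $\e/(2\lambda)$ in place of $\e$. Let $U_k$ be the word in $m$ variables from Lemma \ref{symmetric}, and let each variable occur in it $\tau$ times. Multiply all the $\phi_i$ and $\phi_i'$ by $\sqrt{\lambda/\tau}$, and set
\[
T_0:=U_k(\phi_1,\ldots,\phi_m),\qquad T_0':=U_k(\phi'_1,\ldots,\phi'_m).
\]
Then $\wt(T'_0)-\wt(T_0)=\lambda J$ and $\cost(T_0)<\e/2$. By the rearrangement property, $\kappa(x):=T'_0(x)^{-1}T_0(x)$ lies in $G_k$ for each $x\in X$. Take $V,V'$ of cost less than $\e/2$ from Lemma \ref{commutators}, and put $T=T_0V$ and $T'=T_0'V'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onesphere}]
By the Hales--Jewett theorem \cite{HJ} there is an $N$ such that every $r$-colouring of $X^N$ has a monochromatic combinatorial line. This means that we can fix the entries outside some non-empty set of \emph{active} positions so that the colour is the same whichever $x\in X$ is written in all the active positions.

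For $1\leq j\leq N$ let $T_j,T_j'$ be given by Lemma \ref{exchange} with $\lambda=1-j/(2N)$ and $\e=1/(4N^2)$. Start from the template $T_1\cdots T_N$. For each occurrence of a function $c+u\cdot x$ in it, append $c-u\cdot x$. The weight is now $(0\mid M)$, where $M$ is positive semidefinite with trace less than $1/(2N)$. Next append the functions $u\cdot x$, where $u$ runs over the columns of the positive square root of $\frac1{2N}I-M$. These columns have entries in $\A$.

The result is a template $T$ of weight $\frac1{2N}J$. Let $T^{(j)}$ be obtained from it by replacing $T_j$ with $T_j'$. Then $T^{(j)}$ has the same values as $T$ on $X$, and
\[
\wt(T^{(j)})+(j-1)\wt(T)=J.
\]

Colour $(x_1,\ldots,x_N)\in X^N$ by $\tilde\chi(T(x_1)\cdots T(x_N))$, and take a monochromatic line, with $j$ active positions say. Form a template by writing the constant $T(x_i)$ in each fixed position, $T^{(j)}$ in the first active position, and $T$ in the other active positions. It has weight $J$, and its values on $X$ all have the same colour. We have shown that every $r$-colouring of $\A^{(\infty)}$ is constant on $\Psi(X)$ for some centred embedding $\Psi$.

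It remains to fix the height. Suppose that, for each $h\geq0$ in $\A$, some $r$-colouring $\chi_h$ of $\A^{(\infty)}$ is non-constant on $\Psi(X)$ for all centred $\Psi$ of height $h$. Colour the points with $\|z\|^2=s+h$ according to $\chi_h$, and the points with $\|z\|^2<s$ arbitrarily. By \eqref{height}, this colouring contradicts what we have just shown. So a single height $h$ serves for all $r$-colourings. By compactness of the space of $r$-colourings of $\A^{(\infty)}$, finitely many embeddings of this height suffice, and they all take values in some $\R^n$.
\end{proof}

\section{Proof of Theorems \ref{lines} and \ref{canonical}: quadratic sequences}\label{sec:lines}

The profiles of $\ell_m$ are the sequences $(k^2+ak+b)_{k=0}^{m-1}$. For $m=3$ they are exactly the solutions of
\begin{equation}\label{eq3}
x-2y+z=2.
\end{equation}
The facts that we need about this equation are known: see Bialostocki, Lefmann and Meerdink \cite{BLM} for the first part of the next lemma, and Cheng and Xu \cite{CX} for the second. We include the short proofs.

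\begin{lemma}\label{arithmetic}
Let $\gamma$ be a colouring of $\Q$.
\begin{enumerate}
\item[(i)] If $\gamma$ uses at most three colours, then \eqref{eq3} has a monochromatic solution.
\item[(ii)] In general, \eqref{eq3} has a solution that is monochromatic or receives three different colours.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that there is no monochromatic solution. The solutions $(y+1,y,y+1)$ and $(y+2,y,y)$ show that
\begin{equation}\label{three}
\gamma(y),\ \gamma(y+1),\ \gamma(y+2)\ \text{ are distinct for every }y\in\Q.
\end{equation}

(i) By \eqref{three}, $\gamma$ has period $3$ and every coset of $\Z$ receives all three colours. Choose $y_i\in\frac i3+\Z$, for $i=0,1,2$, all of one colour. Their sum $\sigma$ is an integer and $3y_i\equiv i\pmod3$, so $\sigma-3y_i\equiv2\pmod 3$ for some $i$. Let $y=y_i$ and let $x,z$ be the other two numbers. Then $x-2y+z\equiv2\pmod3$. Changing $x$ by a multiple of $3$ gives a monochromatic solution, a contradiction.

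(ii) Suppose that every solution receives exactly two colours. The solutions $(y,y+1,y+4)$ and $(y,y+2,y+6)$ give
\begin{equation}\label{next}
\gamma(y+4)\in\{\gamma(y),\gamma(y+1)\},\qquad\gamma(y+6)\in\{\gamma(y),\gamma(y+2)\}.
\end{equation}
Suppose first that $\gamma(y+4)=\gamma(y)$ for some $y$, which we may translate to $0$. By \eqref{three} and \eqref{next} we get $\gamma(6)=\gamma(2)$, and then $\gamma(5)=\gamma(1)$. By induction $\gamma$ has period $4$ on the non-negative integers, so $\gamma(0),\ldots,\gamma(3)$ are distinct. For $j\geq0$, the solution $(0,j-\frac12,2j+1)$ shows that $\gamma(j-\frac12)$ lies in $\{\gamma(0),\gamma(1)\}$ if $j$ is even, and in $\{\gamma(0),\gamma(3)\}$ if $j$ is odd. The sequence $\gamma(j-\frac12)$ thus uses only three colours, so it has period $3$ by \eqref{three}. But then $j=0,2,4$ give three different colours, which is impossible.

Hence $\gamma(y+4)=\gamma(y+1)$ for all $y$. So $\gamma$ has period $3$, and each coset of $\Z$ splits into three classes modulo $3\Z$, of different colours. Take cosets $C,C'$ of $\Z$ and consider solutions modulo $3\Z$ with $x\in C$ and $y\in C'$. For each of the three possible classes of $z$ there are three such solutions, and they use each class in $C$ once and each class in $C'$ once. In at most two of them does $x$ or $y$ have the colour $\gamma(z)$, so at least one has $\gamma(x)=\gamma(y)$. Different classes of $z$ give different pairs $(x,y)$, so $C$ and $C'$ receive the same three colours. Thus $\gamma$ uses three colours in all, contrary to (i).
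\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
For $\ell_3$, combine Theorem \ref{mainth} with Lemma \ref{arithmetic}(i).

For $\ell_4$, suppose that a $2$-colouring $\gamma$ of $\R$ has no monochromatic profile. The profile $(y+2,y,y,y+2)$ shows that $\gamma(y+2)\neq\gamma(y)$ for all $y$, and hence that $\gamma(y+4)=\gamma(y)$. The profile $(y+1,y,y+1,y+4)$ then shows that $\gamma(y+1)\neq\gamma(y)$ for all $y$, and hence that $\gamma(y+2)=\gamma(y)$. This is a contradiction, so Theorem \ref{mainth} applies again. The matching upper bounds are those of Example \ref{ex:erdos}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The profiles of $P$ are the solutions of
\begin{equation}\label{FK}
y_1+\cdots+y_k=y'_1+\cdots+y'_k+b,\qquad\text{where }\ b:=\sum_i\|p_i\|^2-\sum_i\|q_i\|^2.
\end{equation}
Here $b\neq0$, since a constant profile would make $P$ spherical.

Colour $y$ by $\lfloor ky/b\rfloor\bmod2k$. In a monochromatic solution each $k(y_i-y_i')/b$ would lie in $(-1,1)+2k\Z$, so these $k$ numbers could not add up to $k$. Hence $\col(P)\leq2k$ by Proposition \ref{easy}.

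Confirming a conjecture of Fox and Kleitman \cite{FK}, Schoen and Tacza{\l}a \cite{ST} proved that there is a $b_k\in\N$ such that every $(2k-1)$-colouring of $\N$ contains a monochromatic solution of \eqref{FK} with $b_k$ in place of $b$. After rescaling by $b/b_k$, every $(2k-1)$-colouring of $\R$ contains a monochromatic profile of $P$. Theorem \ref{mainth} gives $\col(P)\geq2k$.
\end{proof}

For Theorem \ref{canonical} we need one more admissible class. Here we rely on the following theorem of Sagdeev \cite{Sa}: \emph{if $X$ and $Y$ are Ramsey, then there is a Ramsey set $C$ such that every colouring of $C$ contains a monochromatic copy of $X$ or a rainbow copy of $Y$.} Let $Y$ be the vertex set of a square with diagonal $2$.

\begin{lemma}\label{squares}
The colourings with no rainbow copy of $Y$ form an admissible class.
\end{lemma}

\begin{proof}
Condition (a) is clear. For (b), let $X\subseteq\A^d$ be finite with $\|x\|^2=s$ on $X$. We may assume that $s>0$ and, by adding points, that $X$ affinely spans $\R^d$. Both $X$ and $Y$ are Ramsey by Proposition \ref{onesphere}. Let $C\subseteq\R^n$ be given by Sagdeev's theorem. Being Ramsey, $C$ is spherical \cite{EGMRSS}, so we may assume that its points have a common norm $\varrho$.

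Treat the coordinates of the points of $C$ as unknowns. Require the points to be distinct and of equal norm, and require each copy of $X$ or $Y$ in $C$ to keep its distances. This is a finite system of polynomial equations and inequations over $\A$ that has a real solution. Since $\A$ is real closed, Tarski's transfer principle gives a solution in $\A$. We may therefore assume also that $C\subseteq\A^n$.

Let $\mathcal F$ be the set of embeddings $\Psi(x)=Lx+z$ with $\Psi(X)\subseteq C$. As $X$ affinely spans $\R^d$, this set is finite and its members have coefficients in $\A$. On $X$ we have $\varrho^2=s+2(L^\top z)\cdot x+\|z\|^2$, which forces $L^\top z=0$. So every $\Psi\in\mathcal F$ is centred, of height $\varrho^2-s$. By the choice of $C$, a colouring with no rainbow copy of $Y$ is constant on $\Psi(X)$ for some $\Psi\in\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{canonical}]
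The equivalence relations on $\Q$ form a compact subset of $\{0,1\}^{\Q\times\Q}$. By Lemma \ref{arithmetic}(ii), there is therefore a finite family $\Pi$ of rational solutions of \eqref{eq3} such that, under any colouring, some member of $\Pi$ is monochromatic or receives three different colours. Let $n$ be given by Lemma \ref{transfer} for $\Pi$ and the class in Lemma \ref{squares}.

Suppose that a colouring of $\R^n$ gives exactly two colours to every copy of $\ell_3$. It has no rainbow copy of $Y$, for the centre of such a square would have to share its colour with an endpoint of each diagonal. So Lemma \ref{transfer} applies and yields a monochromatic or a rainbow copy of $\ell_3$, a contradiction.
\end{proof}

\end{document}
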